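\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\menge}[2]{\big\{{#1}\mid{#2}\big\}}
\newcommand{\RR}{\mathbb R}
\newcommand{\To}{\rightrightarrows}
\newcommand{\emp}{\varnothing}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\gra}{\operatorname{gra}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{{\rm\theenumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
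\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{{\sffamily Gap-Convex Monotone Operators:\\
Sums and Fitzpatrick Functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Bauschke, Wang and Yao proved the formula $F_{A+B}=F_A\Box_2F_B$ for the
Fitzpatrick function of a sum of maximal monotone linear relations. We
determine how far it extends to nonlinear operators. Call $A$ gap-convex if
$y\mapsto\inf\scal{y-x}{Ay}$ is convex for each $x\in\overline{\dom A}$.
Under the Attouch-Br\'ezis condition, two gap-convex maximal monotone
operators satisfy the formula, with attainment, if and only if their sum is
maximal monotone; in a reflexive space they therefore always do. Conversely,
a maximal monotone operator whose domain has nonempty relative interior must
be gap-convex if it satisfies the formula with linear relations, or, in
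Hilbert space, just with the identity. In $\RR^n$, the gap-convex operators
thus form the largest class that contains the identity and obeys the formula.
The class includes all operator monotone matrix functions, while its
everywhere defined members are affine.
\end{abstract}

\noindent{\bfseries 2020 Mathematics Subject Classification:}\\
Primary 47H05; Secondary 26B25, 47A06, 47A63, 49N15, 90C25.

\noindent{\bfseries Keywords:}\\
Fitzpatrick function, gap function, linear relation, maximal monotone
operator, operator monotone function, partial inf-convolution.

\section{Introduction}

The problem of expressing the Fitzpatrick function of a sum through the
Fitzpatrick functions of its summands goes back to Fitzpatrick \cite{FIT}.
The partial inf-convolution is always an upper bound, but the bound need not
be sharp \cite{BMS}. Bauschke, Wang and Yao \cite[Theorem~5.10]{BWY} showed
that it is sharp for maximal monotone linear relations on a reflexive space
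when the difference of the domains is closed. Borwein, Burachik and Yao
\cite{BBY} later removed reflexivity and allowed one summand to be a normal
cone operator, under an interiority condition.

Here we identify the property of linear relations that is responsible for
these results, and we prove that it is also necessary when the domain has
nonempty relative interior. Unless more is assumed, $X$ is an arbitrary real
Banach space, $X^*$ is its dual, and $\scal{\cdot}{\cdot}$ is the pairing.
Hilbert spaces are identified with their duals. An operator
$A\colon X\To X^*$ has graph $\gra A$ and domain $\dom A$, and it is a
\emph{linear relation} if $\gra A$ is a linear subspace. Its
\emph{Fitzpatrick function} is
\[
F_A(x,x^*):=\sup_{(y,y^*)\in\gra A}\big(\scal{y}{x^*}-\scal{y-x}{y^*}\big).
\]
We say that two operators $A$ and $B$ satisfy the \emph{sum formula} if, for
all $(x,x^*)\in X\times X^*$,
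\begin{equation}\label{e:sum}
F_{A+B}(x,x^*)=(F_A\Box_2F_B)(x,x^*):=
\inf_{y^*\in X^*}\big(F_A(x,x^*-y^*)+F_B(x,y^*)\big).
\end{equation}
The formula is \emph{exact} if the infimum is always attained. With
$\cone S:=\bigcup_{\lambda>0}\lambda S$, the \emph{Attouch-Br\'ezis
condition} reads
\begin{equation}\label{e:cq}
\cone(\dom A-\dom B)\ \text{is a closed subspace of $X$.}
\end{equation}
It implies $\dom A\cap\dom B\neq\emp$. For linear relations it says that
$\dom A-\dom B$ is closed. We write $\ri S$ for the interior of $S$ relative
to its closed affine hull, and $\iota_C$ and $N_C$ for the indicator function
and the normal cone operator of $C$. For $f\colon X\to[-\infty,+\infty]$, the
Fenchel conjugate is $f^*$ and the lower semicontinuous hull is $\overline f$;
we call $f$ convex if its epigraph is convex. Topological notions refer to
the norm unless stated otherwise. See \cite{Zal} for background in convex
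analysis.

The paper is arranged as follows. Section~\ref{s:2} collects the tools we
need, and Section~\ref{s:3} introduces gap-convex operators. The sum formula
for these operators (Theorem~\ref{t:sum}) is proved in Section~\ref{s:4}; it
extends the results of \cite{BWY,BBY} mentioned above. Section~\ref{s:5}
contains the converse (Theorems~\ref{t:nec} and~\ref{t:char}). In
Section~\ref{s:6} we characterize, with no condition on the domain, the
maximal monotone operators on a Hilbert space that satisfy the formula with
every continuous linear monotone operator. Nonlinear examples, among them a
characterization of operator monotone functions, are given in
Section~\ref{s:7}.

\section{Auxiliary Results}\label{s:2}

\begin{fact}[Fitzpatrick]\label{f:fitz}
If $A\colon X\To X^*$ is maximal monotone, then $F_A$ is proper, lower
semicontinuous and convex, and $F_A\geq\scal{\cdot}{\cdot}$ with equality
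precisely on $\gra A$.
\end{fact}
\begin{proof}
See \cite[Corollary~3.9]{FIT}.
\end{proof}

\begin{fact}[Rockafellar]\label{f:rock}
If $A\colon X\To X^*$ is maximal monotone and $\inte\conv\dom A\neq\emp$,
then $\inte\dom A$ is a nonempty convex set with closure $\overline{\dom A}$,
and $A$ is locally bounded at each of its points.
\end{fact}
\begin{proof}
See \cite[Theorem~1]{R69}.
\end{proof}

\begin{fact}[Robinson-Ursescu]\label{f:ru}
Let $E$ be a Banach space, let $T\colon E\to X$ be continuous and linear, and
let $C\subset E$ be closed and convex. If $Z:=\cone T(C)$ is a closed
subspace, then $T$ maps some bounded subset of $C$ onto a neighbourhood of
$0$ in $Z$.
\end{fact}
\begin{proof}
This is the Robinson-Ursescu theorem \cite[Section~1.3]{Zal} for the closed
convex set $\menge{(e,Te)}{e\in C}\subset E\times Z$.
\end{proof}

\begin{fact}\label{f:max}
Let $A,B\colon X\To X^*$ be maximal monotone. Each of the following
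conditions implies that $A+B$ is maximal monotone.
\begin{enumerate}
\item\label{f:max1} $X$ is reflexive and \eqref{e:cq} holds.
\item\label{f:max2} $A$ and $B$ are linear relations and $\dom A-\dom B$ is
closed.
\item\label{f:max3} $A$ is a linear relation and
$\dom A\cap\inte\dom B\neq\emp$.
\end{enumerate}
\end{fact}
\begin{proof}
\ref{f:max1}: See \cite[Theorem~5.5]{SiZ}.
\ref{f:max2}: See \cite{Voi06} or \cite[Section~5]{BBY}.
\ref{f:max3}: See \cite{BY}.
\end{proof}

Directly from the definition of the Fitzpatrick function,
\begin{equation}\label{e:upper}
F_{A+B}(x,x_1^*+x_2^*)\leq F_A(x,x_1^*)+F_B(x,x_2^*),
\end{equation}
so ``$\leq$'' always holds in \eqref{e:sum}. The next two lemmas are
standard.

\begin{lemma}\label{l:dom}
Let $S\colon X\To X^*$ satisfy $F_S\geq\scal{\cdot}{\cdot}$, and let $C$ be a
closed convex set containing $\dom S$. If $F_S(x,x^*)<+\infty$, then
$x\in C$.
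\end{lemma}
\begin{proof}
For $n^*\in X^*$ and $t>0$ we have
$\scal{x}{x^*+tn^*}\leq F_S(x,x^*+tn^*)\leq F_S(x,x^*)+t\sup\scal{C}{n^*}$.
Dividing by $t$ and letting $t\to+\infty$ gives
$\scal{x}{n^*}\leq\sup\scal{C}{n^*}$. Hence $x$ cannot be strictly separated
from $C$.
\end{proof}

\begin{lemma}\label{l:red}
Let $A\colon X\To X^*$ be maximal monotone, and let $Y$ be a closed subspace
containing $\dom A$. Then
$A_Y\colon Y\To Y^*\colon y\mapsto\menge{y^*|_Y}{y^*\in Ay}$ is maximal
monotone.
\end{lemma}
\begin{proof}
Monotonicity is clear. If $(y,v^*)\in Y\times Y^*$ is monotonically related
to $\gra A_Y$ and $y^*\in X^*$ extends $v^*$, then $(y,y^*)$ is monotonically
related to $\gra A$. Thus $y^*\in Ay$ and $v^*\in A_Yy$.
\end{proof}

Lemma~\ref{l:red} and Fact~\ref{f:rock} show, after a translation, that
$\ri\dom A\neq\emp$ for every maximal monotone operator $A$ on $\RR^n$.

\section{Gap-Convex Operators}\label{s:3}

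\begin{definition}[gap-convex operator]
Let $A\colon X\To X^*$ be monotone with nonempty graph. For $x\in X$, define
\[
g^A_x\colon X\to[-\infty,+\infty]\colon
y\mapsto\inf_{y^*\in Ay}\scal{y-x}{y^*},
\]
where $\inf\emp=+\infty$. Then $A$ is \emph{gap-convex} if $g^A_x$ is convex
for every $x\in\overline{\dom A}$.
\end{definition}

These functions are not new. They underlie the dual gap function of a
variational inequality and Krauss's saddle representation \cite{Krauss}, and
closely related convexity requirements are used for computational purposes by
Juditsky and Nemirovski \cite{JN}. Their relevance here comes from the
identities
\begin{equation}\label{e:conj}
F_A(x,\cdot)=(g^A_x)^*
\qquad\text{and}\qquad
g^{A+B}_x=g^A_x+g^B_x\ \text{ on }\dom A\cap\dom B.
\end{equation}
Since $g^A_x<+\infty$ precisely on $\dom A$, a gap-convex operator has a
convex domain. Moreover, $A$ is gap-convex if and only if
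\begin{equation}\label{e:jensen}
g^A_x\Big(\sum_j\lambda_jy_j\Big)\leq\sum_j\lambda_j\scal{y_j-x}{y_j^*}
\end{equation}
for all $x\in\overline{\dom A}$, all finite families $(y_j,y_j^*)$ in
$\gra A$, and all $\lambda_j\geq0$ with sum $1$.

\begin{proposition}\label{p:basic}
The following operators are gap-convex.
\begin{enumerate}
\item\label{p:basic1} Monotone operators with a nonempty convex graph, and in
particular monotone linear relations.
\item\label{p:basic2} $N_C$, where $C$ is nonempty, closed and convex.
\item\label{p:basic3} $A+B$, where $A$ and $B$ are gap-convex and
$\dom A\cap\dom B\neq\emp$.
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{p:basic1}: The point $(y,y^*):=\sum_j\lambda_j(y_j,y_j^*)$ lies in the
graph, and
\[
\sum_j\lambda_j\scal{y_j-x}{y_j^*}-\scal{y-x}{y^*}
=\sum_{j<l}\lambda_j\lambda_l\scal{y_j-y_l}{y_j^*-y_l^*}\geq0.
\]
This gives \eqref{e:jensen}.
\ref{p:basic2}: For $x\in C$ we have $g_x^{N_C}=\iota_C$.
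\ref{p:basic3}: Add the inequalities \eqref{e:jensen} for $A$ and $B$, and
use \eqref{e:conj}.
\end{proof}

We now show that gap-convexity can be tested on the relative interior of the
domain.

\begin{proposition}\label{p:int}
Let $A\colon X\To X^*$ be maximal monotone with $U:=\ri\dom A\neq\emp$.
\begin{enumerate}
\item\label{p:int1} $U$ is convex. For each $x\in U$, the function $g^A_x$ is
locally bounded on $U$ and lower semicontinuous at every point of $U$.
\item\label{p:int2} $A$ is gap-convex if and only if $g^A_x$ is convex on $U$
for every $x\in U$.
\item\label{p:int3} If $A$ is gap-convex, then it is single-valued on
$\inte\dom A$.
\end{enumerate}
\end{proposition}
\begin{proof}
Translate so that $0\in\dom A$, and let $Y$ be the closed span of $\dom A$.
Passing to $A_Y$ (Lemma~\ref{l:red}) changes neither the domain nor the
values $g_x^A(y)$ for $x,y\in Y$. We may therefore assume that
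$U=\inte\dom A$. We write $g_x$ for $g_x^A$ and use the following consequence
of maximality: if $(u_n,u_n^*)\in\gra A$, $u_n\to y$, and $(u_n^*)$ is
bounded, then every weak$^*$ cluster point of $(u_n^*)$ belongs to $Ay$.

\ref{p:int1}: Convexity of $U$ and local boundedness follow from
Fact~\ref{f:rock}. Suppose that $u_n\to y\in U$ and $g_x(u_n)<\tau$. Choose
$u_n^*\in Au_n$ with $\scal{u_n-x}{u_n^*}<\tau$. The sequence $(u_n^*)$ is
eventually bounded, and a weak$^*$ cluster point $y^*\in Ay$ satisfies
$\scal{y-x}{y^*}\leq\tau$. Hence $g_x(y)\leq\tau$.

\ref{p:int2}\&\ref{p:int3}: Assume that $g_x$ is convex on $U$ for every
$x\in U$. By \ref{p:int1}, it is then continuous on $U$. It suffices to prove
that $A$ is single-valued on $U$ and that \eqref{e:jensen} holds.

Take $y\in U$, $y_1^*,y_2^*\in Ay$, and $h$ such that $x:=y+h\in U$. For
$t>0$ and $u^*\in A(y-th)$, monotonicity gives
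$\scal{h}{u^*}\leq\scal{h}{y_1^*}$. Thus
$g_x(y-th)\geq-(1+t)\scal{h}{y_1^*}$. Letting $t\downarrow0$, we obtain
\[
-\scal{h}{y_2^*}\geq g_x(y)\geq-\scal{h}{y_1^*}.
\]
This holds for all small $h$, so $y_1^*=y_2^*$.

Now let $(y_j,y_j^*)$ and $\lambda_j$ be as in \eqref{e:jensen}. Set
$y:=\sum_j\lambda_jy_j$ and $\ell(x):=\sum_j\lambda_j\scal{y_j-x}{y_j^*}$.

Suppose first that $y\in U$. For $x\in U$ and $0<t<1$, the points
$y_{j,t}:=(1-t)y_j+tx$ lie in $U$ by Fact~\ref{f:rock}, and monotonicity
yields
\[
g_x(y_{j,t})=(1-t)\scal{y_j-x}{Ay_{j,t}}\leq(1-t)\scal{y_j-x}{y_j^*}.
\]
Hence $g_x((1-t)y+tx)\leq(1-t)\ell(x)$. Letting $t\downarrow0$ gives
$\scal{y-x}{Ay}\leq\ell(x)$. Both sides are continuous in $x$, so this
inequality holds for all $x\in\overline U=\overline{\dom A}$.

In general, $y$ lies in the convex set $\overline U$. Take a closed ball in
$U$ with centre $a$ and radius $\rho>0$, and put $z_t:=(1-t)y+ta\in U$ for
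$0<t<1$. Applying the previous paragraph to the family enlarged by $(a,Aa)$,
we get
\begin{equation}\label{e:zt}
\big(\forall x\in\overline{\dom A}\big)\quad
\scal{z_t-x}{Az_t}\leq(1-t)\ell(x)+t\scal{a-x}{Aa}.
\end{equation}
As $x$ ranges over the ball, the right side is bounded above by a constant
$M$ independent of $t$. Therefore
\[
\rho\|Az_t\|\leq M-\scal{z_t-a}{Az_t}\leq M-\scal{z_t-a}{Aa},
\]
and $(Az_t)$ is bounded. Let $y^*$ be a weak$^*$ cluster point of
$(Az_{1/n})$. Then $y^*\in Ay$, and \eqref{e:zt} yields
$\scal{y-x}{y^*}\leq\ell(x)$ for all $x\in\overline{\dom A}$. This proves
\eqref{e:jensen}.
\end{proof}

\section{The Sum Formula}\label{s:4}

For continuous linear monotone operators, the sum formula was studied in
\cite[Corollary~5.6]{BBW}. The proof for linear relations in \cite{BWY} uses
the convexity of $\iota_{\gra A}+\scal{\cdot}{\cdot}$, which for a maximal
monotone operator forces the graph to be affine \cite[Theorem~4.2]{BWY}. A
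different argument is thus needed. Nor does \eqref{e:conj} reduce the matter
to the Attouch-Br\'ezis duality theorem, because $g^A_x$ need not be lower
semicontinuous. We work instead with the closed convex set
\[
C_A:=\overline{\conv}\,\menge{(y,y^*,\scal{y}{y^*})}{(y,y^*)\in\gra A}
\subset X\times X^*\times\RR.
\]
If $A$ is maximal monotone and gap-convex, then Fact~\ref{f:fitz} and the
convexity of $\dom A$ give
\begin{equation}\label{e:CA}
(a,a^*,\alpha)\in C_A\quad\Rightarrow\quad
a\in\overline{\dom A}\ \text{ and }\ F_A(a,a^*)\leq\alpha.
\end{equation}

\begin{lemma}\label{l:open}
Let $A_1,A_2\colon X\To X^*$ be maximal monotone and gap-convex, and suppose
that $Z:=\cone(\dom A_1-\dom A_2)$ is a closed subspace. Then there are
$r,R>0$ such that every $e\in Z$ with $\|e\|\leq r$ has the form
$e=a_1-a_2$, where
\[
(a_i,a_i^*,\alpha_i)\in C_{A_i}\quad\text{and}\quad
\max\{\|a_i\|,\|a_i^*\|,|\alpha_i|\}\leq R\qquad(i=1,2).
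\]
\end{lemma}
\begin{proof}
Let $T$ send $\big((a_1,a_1^*,\alpha_1),(a_2,a_2^*,\alpha_2)\big)$ to
$a_1-a_2$. By \eqref{e:CA},
$\dom A_1-\dom A_2\subset T(C_{A_1}\times C_{A_2})\subset Z$. Now apply
Fact~\ref{f:ru}.
\end{proof}

The following inequality is the key step.

\begin{proposition}\label{p:key}
Let $A_1,A_2$ be as in Lemma~\ref{l:open}, set $S:=A_1+A_2$, and assume that
$F_S\geq\scal{\cdot}{\cdot}$. Let $\gamma:=F_S(x,x^*)$ be finite, and let
$(y,y_i^*,\tau_i)\in C_{A_i}$ for $i=1,2$, with the same first component $y$.
Then
\begin{equation}\label{e:key}
\scal{y}{x^*}\leq\gamma+\sum_{i=1}^2\big(\tau_i-\scal{x}{y_i^*}\big).
\end{equation}
\end{proposition}
\begin{proof}
Write $D_i:=\dom A_i$, and take $r,R$ from Lemma~\ref{l:open}. By
Lemma~\ref{l:dom}, $x\in\overline{D_1}\cap\overline{D_2}$. Fix
$s\in\left]0,1\right[$.

For $i=1,2$, let $(u_i,v_i^*,\sigma_i)$ be a finite convex combination of
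points $(v,v^*,\scal{v}{v^*})$ with $(v,v^*)\in\gra A_i$. At the end we shall
let these triples converge to $(y,y_i^*,\tau_i)$. We have $u_i\in D_i$ and,
by \eqref{e:jensen},
\begin{equation}\label{e:k1}
\big(\forall p\in\overline{D_i}\big)\quad
g_p^{A_i}(u_i)\leq\sigma_i-\scal{p}{v_i^*}.
\end{equation}

We first move $u_1$ and $u_2$ to a common point. Set $d:=\|u_1-u_2\|$ and
$\delta:=d/(d+r)$. Let $e:=-r(u_1-u_2)/d$ if $d>0$, and $e:=0$ otherwise.
Then $e\in Z$ and $\|e\|\leq r$, so $e=a_1-a_2$ with
$(a_i,a_i^*,\alpha_i)$ as in Lemma~\ref{l:open}. Since
$(1-\delta)(u_1-u_2)+\delta e=0$, we may define
\[
w:=(1-\delta)u_1+\delta a_1=(1-\delta)u_2+\delta a_2.
\]
Put $\theta:=(1-s)(1-\delta)$ and $\eta:=(1-s)\delta$, so that
$s+\theta+\eta=1$, and let
\[
z:=sx+(1-s)w=sx+\theta u_i+\eta a_i,\qquad
p_i:=\frac{sx+\eta a_i}{s+\eta}.
\]
Then
\begin{equation}\label{e:k2}
p_i\in\overline{D_i}\qquad\text{and}\qquad u_i-z=(1-\theta)(u_i-p_i).
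\end{equation}

Now take arbitrary $u_i^*\in A_iu_i$; note that $z$ and $p_i$ do not depend
on this choice. Set $w_i^*:=(1-\delta)u_i^*+\delta a_i^*$. By convexity,
Fact~\ref{f:fitz} and \eqref{e:CA},
\[
F_{A_i}(w,w_i^*)\leq(1-\delta)\scal{u_i}{u_i^*}+\delta\alpha_i.
\]
Let $z^*:=sx^*+(1-s)(w_1^*+w_2^*)=sx^*+\sum_i(\theta u_i^*+\eta a_i^*)$.
The hypothesis on $F_S$, its convexity, and \eqref{e:upper} give
\begin{align*}
\scal{z}{z^*}\leq F_S(z,z^*)
&\leq s\gamma+(1-s)F_S(w,w_1^*+w_2^*)\\
&\leq s\gamma+\sum_i\big(\theta\scal{u_i}{u_i^*}+\eta\alpha_i\big).
\end{align*}
Expanding $\scal{z}{z^*}$ and using \eqref{e:k2}, we rewrite this as
\[
s\scal{z}{x^*}\leq s\gamma+\theta(1-\theta)\sum_i\scal{u_i-p_i}{u_i^*}
+\eta\sum_i\big(\alpha_i-\scal{z}{a_i^*}\big).
\]
Take the infimum over $u_i^*\in A_iu_i$ and apply \eqref{e:k1} with $p=p_i$.
The result is
\begin{equation}\label{e:k3}
s\scal{z}{x^*}\leq s\gamma
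+\theta(1-\theta)\sum_i\big(\sigma_i-\scal{p_i}{v_i^*}\big)
+2\eta R\,(1+\|z\|).
\end{equation}

Finally, let $(u_i,v_i^*,\sigma_i)\to(y,y_i^*,\tau_i)$ in norm. Then
$\delta\to0$, $\eta\to0$ and $\theta\to1-s$. Since $\|a_i\|\leq R$, we also
have $p_i\to x$ and $z\to sx+(1-s)y$. Passing to the limit in \eqref{e:k3}
and dividing by $s$, we obtain
\[
\scal{sx+(1-s)y}{x^*}\leq\gamma+(1-s)\sum_i\big(\tau_i-\scal{x}{y_i^*}\big).
\]
Letting $s\downarrow0$ proves \eqref{e:key}.
\end{proof}

\begin{theorem}[sum formula]\label{t:sum}
Let $A,B\colon X\To X^*$ be maximal monotone and gap-convex, and suppose that
\eqref{e:cq} holds. Then the following are equivalent.
\begin{enumerate}
\item\label{t:sum1} $A+B$ is maximal monotone.
\item\label{t:sum2} $F_{A+B}\geq\scal{\cdot}{\cdot}$.
\item\label{t:sum3} $F_{A+B}=F_A\Box_2F_B$, and the formula is exact.
\end{enumerate}
\end{theorem}
\begin{proof}
``\ref{t:sum1}$\Rightarrow$\ref{t:sum2}'': Fact~\ref{f:fitz}.

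``\ref{t:sum2}$\Rightarrow$\ref{t:sum3}'': Set $A_1:=A$, $A_2:=B$, and
$Z:=\cone(\dom A-\dom B)$. In view of \eqref{e:upper}, we need only consider
points $(x,x^*)$ at which $\gamma:=F_{A+B}(x,x^*)$ is finite. For $e\in Z$,
let $h(e)$ be the infimum of
\[
\sum_i\big(\tau_i-\scal{x}{y_i^*}\big)-\scal{y_1}{x^*}
\]
over all $(y_i,y_i^*,\tau_i)\in C_{A_i}$ such that $y_1-y_2=e$. The function
$h$ is convex. It is bounded above near $0$ by Lemma~\ref{l:open}, and
$h(0)\geq-\gamma$ by Proposition~\ref{p:key}. Hence $h$ is finite and
continuous at $0$, and it has a subgradient there. Extend this subgradient to
$n^*\in X^*$. Then $h(e)\geq-\gamma+\scal{e}{n^*}$ for all $e\in Z$. In
particular, for all $(y_1,y_1^*)\in\gra A$ and $(y_2,y_2^*)\in\gra B$,
\[
\big(\scal{y_1}{x^*+n^*}-\scal{y_1-x}{y_1^*}\big)
+\big(\scal{y_2}{-n^*}-\scal{y_2-x}{y_2^*}\big)\leq\gamma.
\]
Taking suprema gives $F_A(x,x^*+n^*)+F_B(x,-n^*)\leq\gamma$. Together with
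\eqref{e:upper}, this proves \ref{t:sum3}.

``\ref{t:sum3}$\Rightarrow$\ref{t:sum1}'': Let $(x,x^*)$ be monotonically
related to $\gra(A+B)$, i.e., $F_{A+B}(x,x^*)\leq\scal{x}{x^*}$. By
exactness, there is $y^*$ with
$F_A(x,x^*-y^*)+F_B(x,y^*)\leq\scal{x}{x^*}$. Fact~\ref{f:fitz} forces
$x^*-y^*\in Ax$ and $y^*\in Bx$.
\end{proof}

\begin{corollary}\label{c:sum}
Let $A,B\colon X\To X^*$ be maximal monotone and gap-convex, and suppose that
one of the conditions of Fact~\ref{f:max} holds; for instance, suppose that
$X$ is reflexive and \eqref{e:cq} holds. Then $A+B$ is maximal monotone and
gap-convex, and $F_{A+B}=F_A\Box_2F_B$ with an exact infimum.
\end{corollary}
\begin{proof}
Each of the three conditions implies \eqref{e:cq}. Combine Fact~\ref{f:max},
Proposition~\ref{p:basic}\ref{p:basic3}, and Theorem~\ref{t:sum}.
\end{proof}

\begin{remark}
For linear relations on a reflexive space, Corollary~\ref{c:sum} is
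\cite[Theorem~5.10]{BWY}. Conditions \ref{f:max2} and \ref{f:max3} of
Fact~\ref{f:max}, the latter with $B=N_C$, recover the formulas of
\cite[Section~5]{BBY}. In that paper maximality of the sum is a consequence
of the formula, whereas here it is an input. The equivalence of \ref{t:sum1}
and \ref{t:sum2} in Theorem~\ref{t:sum} does not need gap-convexity and is
due to Voisei \cite{Voi08}; the new implication is
\ref{t:sum2}$\Rightarrow$\ref{t:sum3}. For general operators on nonreflexive
spaces, the sum can fail to be maximal even when
$\dom A\cap\inte\dom B\neq\emp$ \cite{Yang,Bot}. We do not know whether this
can happen when both operators are gap-convex.
\end{remark}

\section{Characterization of Gap-Convex Operators}\label{s:5}

We now show that the sum formula detects gap-convexity. The test operators
have the form
\begin{equation}\label{e:test}
B=Q+N_V,
\end{equation}
where $V$ is a closed subspace and $Q\colon X\to X^*$ is continuous, linear,
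and satisfies $\scal{h}{Qh}\geq\alpha\|h\|^2$ on $V$ for some $\alpha>0$.
Such a $B$ is a maximal monotone linear relation with domain $V$. For
$x\in X$, we set
\[
k^A_x\colon u\mapsto\sup_{x^*\in X^*}\big(\scal{u}{x^*}-F_A(x,x^*)\big).
\]
By \eqref{e:conj}, $k_x^A\leq\overline{g_x^A}\leq g_x^A$. If $F_A(x,\cdot)$
is finite somewhere, then $k^A_x$ is proper, lower semicontinuous and convex.
The next lemma adapts a familiar device, going back to Asplund
\cite{Asplund}, which deduces convexity from the convergence of minimizing
sequences.

\begin{lemma}\label{l:test}
Let $A\colon X\To X^*$ be maximal monotone, and suppose that $A$ satisfies
the sum formula with an operator $B$ of the form \eqref{e:test}. Let
$x,y\in V$, and write $g:=g_x^A$ and $k:=k_x^A$. Assume that $k(y)$ is finite
and that some $p^*\in X^*$ satisfies
\begin{equation}\label{e:subg}
(\forall u\in\dom A)\quad k(u)\geq k(y)+\scal{u-y}{p^*}.
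\end{equation}
Then $\overline g(y)=k(y)$.
\end{lemma}
\begin{proof}
Since $x\in V$, the function $f:=g^B_x$ is given by
$f(u)=\scal{u-x}{Qu}+\iota_V(u)$. Define $b^*\in X^*$ by
$\scal{h}{b^*}:=\scal{h}{Qy}+\scal{y-x}{Qh}$. Then
\[
(\forall u\in V)\quad f(u)-f(y)-\scal{u-y}{b^*}=\scal{u-y}{Q(u-y)}.
\]
Put $x^*:=p^*+b^*$. For every $y^*\in X^*$,
\[
F_A(x,x^*-y^*)+F_B(x,y^*)\geq\scal{y}{x^*-y^*}-k(y)+\scal{y}{y^*}-f(y).
\]
The sum formula therefore gives
$F_{A+B}(x,x^*)\geq\scal{y}{x^*}-k(y)-f(y)$. By \eqref{e:conj}, this means
that
\[
\inf_{u\in V\cap\dom A}
\Big(\big[g(u)-k(y)-\scal{u-y}{p^*}\big]+\scal{u-y}{Q(u-y)}\Big)\leq0.
\]
The term in square brackets is nonnegative by \eqref{e:subg}, and the other
term is at least $\alpha\|u-y\|^2$. A minimizing sequence thus satisfies
$u_n\to y$ and $g(u_n)\to k(y)$. Hence $\overline g(y)\leq k(y)$, and the
opposite inequality always holds.
\end{proof}

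\begin{theorem}[necessity]\label{t:nec}
Let $A\colon X\To X^*$ be maximal monotone with $\ri\dom A\neq\emp$. Each of
the following conditions implies that $A$ is gap-convex.
\begin{enumerate}
\item\label{t:nec1} $A$ satisfies the sum formula with every maximal monotone
linear relation whose domain has dimension at most two and meets $\ri\dom A$.
\item\label{t:nec2} $X$ is a Hilbert space and
$F_{A+\Id}=F_A\Box_2F_{\Id}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $x,y\in U:=\ri\dom A$. Since $F_A(x,\cdot)$ is finite on $Ax$, the
function $k_x^A$ is proper and convex. By
Proposition~\ref{p:int}\ref{p:int1}, it is locally bounded above on $U$. Its
restriction to the closed affine hull of $\dom A$ is therefore continuous and
subdifferentiable at $y$. The Hahn-Banach theorem now provides $p^*$
satisfying \eqref{e:subg}.

In case \ref{t:nec1}, let $V$ be the span of $\{x,y\}$, choose
$e_1^*,e_2^*\in X^*$ that separate the points of $V$, and set
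$Q:=\sum_j\scal{\cdot}{e_j^*}e_j^*$. In case \ref{t:nec2}, let $V:=X$ and
$Q:=\Id$. In both cases, Lemma~\ref{l:test} and
Proposition~\ref{p:int}\ref{p:int1} give
\[
g_x^A(y)=\overline{g_x^A}(y)=k_x^A(y).
\]
Thus $g_x^A$ agrees on $U$ with a convex function, for every $x\in U$. By
Proposition~\ref{p:int}\ref{p:int2}, $A$ is gap-convex.
\end{proof}

\begin{theorem}[characterization]\label{t:char}
Suppose that $X$ is reflexive, and let $A\colon X\To X^*$ be maximal monotone
with $\ri\dom A\neq\emp$. Then the following are equivalent.
\begin{enumerate}
\item\label{t:char1} $A$ is gap-convex.
\item\label{t:char2} $F_{A+B}=F_A\Box_2F_B$ for every gap-convex maximal
monotone $B$ satisfying \eqref{e:cq}.
\item\label{t:char3} $F_{A+B}=F_A\Box_2F_B$ for every maximal monotone linear
relation $B$ satisfying \eqref{e:cq}.
\end{enumerate}
If $X$ is a Hilbert space, they are also equivalent to
\begin{enumerate}\setcounter{enumi}{3}
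\item\label{t:char4} $F_{A+\Id}=F_A\Box_2F_{\Id}$.
\end{enumerate}
\end{theorem}
\begin{proof}
``\ref{t:char1}$\Rightarrow$\ref{t:char2}$\Rightarrow$\ref{t:char3}'': Use
Corollary~\ref{c:sum} and Proposition~\ref{p:basic}\ref{p:basic1}.

``\ref{t:char3}$\Rightarrow$\ref{t:char1}'': Let $V$ be a finite-dimensional
subspace containing a point $x\in\ri\dom A$. Then $Y:=\cone(\dom A-x)$ is a
closed subspace, and so is $\cone(\dom A-V)=Y+V$. Thus every linear relation
in Theorem~\ref{t:nec}\ref{t:nec1} satisfies \eqref{e:cq}, and that theorem
applies.

``\ref{t:char3}$\Rightarrow$\ref{t:char4}$\Rightarrow$\ref{t:char1}'':
Condition \eqref{e:cq} holds for $B=\Id$. Now use
Theorem~\ref{t:nec}\ref{t:nec2}.
\end{proof}

Since $\ri\dom A$ is never empty in finite dimensions, we obtain the
following.

\begin{corollary}\label{c:largest}
Among all classes of maximal monotone operators on $\RR^n$ that contain $\Id$
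and in which every pair satisfying \eqref{e:cq} satisfies the sum formula,
there is a largest one. It consists of the gap-convex maximal monotone
operators.
\end{corollary}

For everywhere defined operators, the linearity assumed in \cite{BBW,BWY}
turns out to be necessary up to a constant.

\begin{corollary}\label{c:affine}
Let $X$ be a Hilbert space, and let $A\colon X\To X$ be maximal monotone with
$\dom A=X$. Then $F_{A+\Id}=F_A\Box_2F_{\Id}$ if and only if $A$ is a
continuous affine map.
\end{corollary}
\begin{proof}
``$\Leftarrow$'': Use Proposition~\ref{p:basic}\ref{p:basic1} and
Theorem~\ref{t:char}.
``$\Rightarrow$'': By Theorem~\ref{t:char} and
Proposition~\ref{p:int}\ref{p:int3}, $A$ is gap-convex and single-valued. For
$h\in X$ and $t\in\RR$, the function
$g^A_{th}\colon y\mapsto\scal{y}{Ay}-t\scal{h}{Ay}$ is convex. Dividing by
$|t|$ and letting $t\to\pm\infty$ shows that $y\mapsto\scal{h}{Ay}$ is
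affine. Hence $A$ is affine, and it is continuous by Fact~\ref{f:rock}.
\end{proof}

\begin{remark}
These results classify operators, not pairs. A particular pair may satisfy
the sum formula although neither member is gap-convex. For example,
$F_{A+A}(x,x^*)=2F_A(x,x^*/2)=(F_A\Box_2F_A)(x,x^*)$ for every maximal
monotone $A$.
\end{remark}

\section{Continuous Linear Summands in Hilbert Space}\label{s:6}

In this section $X$ is a Hilbert space, and no interiority is assumed. The
role of $g_x^A$ is then taken over by its lower semicontinuous hull.

\begin{theorem}\label{t:hilbert}
Let $A\colon X\To X$ be maximal monotone. Then the following are equivalent.
\begin{enumerate}
\item\label{t:h1} $A$ satisfies the sum formula with every continuous linear
monotone $B\colon X\to X$.
\item\label{t:h2} $A$ satisfies the sum formula with $t\Id$ for every $t>0$.
\item\label{t:h3} $\overline{g_x^A}$ is convex for each $x\in X$ such that
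$g_x^A+t\|\cdot\|^2$ is bounded below for some $t>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We write $g:=g_x^A$ and $k:=k_x^A$. The implication
\ref{t:h1}$\Rightarrow$\ref{t:h2} is clear.

``\ref{t:h2}$\Rightarrow$\ref{t:h3}'': Let $x$ and $t$ be as in \ref{t:h3}.
By \eqref{e:conj},
$F_{A+t\Id}(x,-tx)=-\inf\big(g+t\|\cdot\|^2\big)<+\infty$. The sum formula
shows that $F_A(x,\cdot)$ is finite somewhere, so $k$ is proper, lower
semicontinuous and convex. By Lemma~\ref{l:test}, $\overline g=k$ on
$\dom\partial k$. Given $y\in\dom k$, let $y_n$ minimize
$k+n\|\cdot-y\|^2$. Then $y_n\in\dom\partial k$, $y_n\to y$, and
$k(y_n)\leq k(y)$. Hence
$\overline g(y)\leq\liminf\overline g(y_n)\leq k(y)$. Since
$k\leq\overline g$, we conclude that $\overline g=k$.

``\ref{t:h3}$\Rightarrow$\ref{t:h1}'': By \eqref{e:upper}, we may assume that
$F_{A+B}(x,x^*)<+\infty$. The function
$f:=g^B_x\colon u\mapsto\scal{u-x}{Bu}$ is continuous and convex, and
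$g+f-\scal{\cdot}{x^*}$ is bounded below. Thus $g+t\|\cdot\|^2$ is bounded
below for large $t$, and $\overline g$ is proper and convex. The
Fenchel-Rockafellar theorem \cite[Theorem~2.8.7]{Zal} gives
\[
F_{A+B}(x,x^*)=(\overline g+f)^*(x^*)
=\min_{y^*\in X}\big(g^*(x^*-y^*)+f^*(y^*)\big),
\]
which is \eqref{e:sum}.
\end{proof}

The next example shows that the hypothesis $\ri\dom A\neq\emp$ cannot be
removed from Theorem~\ref{t:nec}\ref{t:nec2}.

\begin{example}
On $X=L^2[0,1]$, let $Ay:=y'$ with
$\dom A:=\menge{y\in H^1}{y(0)=|y(1)|}$. Then $A$ is maximal monotone and
satisfies the sum formula with every continuous linear monotone operator, but
it is not gap-convex.
\end{example}
\begin{proof}
For $h\in H^1$ we have $2\scal{h}{h'}=h(1)^2-h(0)^2$, so $A$ is monotone.
Solving $y+y'=f$ in $\dom A$ amounts to solving $y(0)=|e^{-1}y(0)+c|$ for a
constant $c$ depending on $f$, and this is possible by the contraction
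principle. Hence $\Id+A$ is surjective and $A$ is maximal monotone. The
domain contains the functions $1$ and $t\mapsto1-2t$ but not their midpoint,
so $A$ is not gap-convex.

We verify Theorem~\ref{t:hilbert}\ref{t:h3}. If $x\notin H^1$, then
$g_x^A(h)=-\scal{x}{h'}$ is unbounded below on the test functions $h$ with
$\|h\|\leq1$, and there is nothing to check. If $x\in H^1$, then for
$y\in\dom A$,
\[
g_x^A(y)=\scal{y-x}{x'}+\beta(y(1)),\qquad
\beta(s):=\tfrac12(s-x(1))^2-\tfrac12(|s|-x(0))^2.
\]
For each $s\in\RR$, the set $\menge{y\in\dom A}{y(1)=s}$ is dense in $X$.
Thus $\overline{g_x^A}=\scal{\cdot-x}{x'}+\inf\beta$, which is convex.
\end{proof}

\section{Nonlinear Examples}\label{s:7}

When the domain is not the whole space, there are many gap-convex operators
other than sums of affine maps and normal cone operators. On the real line
they can be described completely.

\begin{example}
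Let $A\colon\RR\To\RR$ be maximal monotone, and let $U:=\inte\dom A$.
\begin{enumerate}
\item If $U=\left]a,b\right[$ is nonempty and bounded, then $A$ is gap-convex
if and only if it is single-valued on $U$ and both $y\mapsto(y-a)Ay$ and
$y\mapsto(y-b)Ay$ are convex on $U$.
\item If $U=\left]0,+\infty\right[$, then $A$ is gap-convex if and only if it
is single-valued and concave on $U$ and $y\mapsto yAy$ is convex on $U$.
\end{enumerate}
Thus $\ln y$, $y^p$ and $-y^{-p}$ on $\left]0,+\infty\right[$, where
$0<p\leq1$, give gap-convex operators, whereas $y^2$ does not.
\end{example}
\begin{proof}
Use Proposition~\ref{p:int} and $g_x^A(y)=(y-x)Ay$. For necessity, let $x$
tend to the endpoints of $U$, dividing by $x$ when $x\to+\infty$. For
sufficiency, note that $g_x^A$ is a nonnegative combination of the two
limiting functions. The remaining domains are covered by translation,
reflection, Corollary~\ref{c:affine}, and
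Proposition~\ref{p:basic}\ref{p:basic2}.
\end{proof}

The class also contains every smooth strongly monotone map, restricted to a
sufficiently small ball.

\begin{example}
Let $C$ be a nonempty bounded closed convex subset of a Hilbert space, and
let $T$ be a $C^2$ map on an open set containing $C$. Suppose that
$\scal{h}{T'(y)h}\geq\alpha\|h\|^2$ and $\|T''(y)\|\leq\beta$ for all
$y\in C$ and all $h$, where $\beta\operatorname{diam}C\leq2\alpha$. Then
$T+N_C$ is maximal monotone and gap-convex.
\end{example}
\begin{proof}
Since $T$ is monotone and continuous on $C$, maximality follows from
\cite[Theorem~3]{R70}. For $x\in C$, we have
$g^{T+N_C}_x(y)=\scal{y-x}{Ty}$ on $C$. The second derivative of this
expression in the direction $h$ is
$2\scal{h}{T'(y)h}+\scal{y-x}{T''(y)(h,h)}\geq0$.
\end{proof}

We close with matrix functions. Let
$\varphi\colon\left]0,+\infty\right[\to\RR$ be continuous and nondecreasing,
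with antiderivative $\Phi$. Equip the Hermitian $n\times n$ matrices with the
real inner product $\tr(PY)$. Let $A_{\varphi,n}$ be the subdifferential of
the lower semicontinuous hull of the convex function that equals
$\tr\Phi(Y)$ for $Y\succ0$ and $+\infty$ elsewhere. This operator is maximal
monotone, the interior of its domain is the positive definite cone, and
$A_{\varphi,n}Y=\varphi(Y)$ there. Recall that $\varphi$ is \emph{operator
monotone} if $0\prec Y\preceq Y'$ implies $\varphi(Y)\preceq\varphi(Y')$ for
matrices of every size. By L\"owner's theorem \cite[Section~V.4]{Bhatia},
such a function has the form
\begin{equation}\label{e:loewner}
\varphi(t)=\alpha+\beta t+\int_{[0,+\infty[}
\Big(\frac{s}{1+s^2}-\frac1{t+s}\Big)\,d\mu(s),
\end{equation}
where $\alpha\in\RR$, $\beta\geq0$, and $\mu$ is a positive measure.

\begin{theorem}\label{t:loewner}
The operator $A_{\varphi,n}$ satisfies the sum formula with $\Id$ for every
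$n$ if and only if $\varphi$ is operator monotone.
\end{theorem}
\begin{proof}
By Theorem~\ref{t:char} and Proposition~\ref{p:int}, the formula holds for a
given $n$ if and only if
\begin{equation}\label{e:mat}
Y\mapsto\tr\big((Y-P)\varphi(Y)\big)\ \text{ is convex on $\{Y\succ0\}$ for
every $P\succ0$.}
\end{equation}

``$\Leftarrow$'': For $s\geq0$, the function
\[
Y\mapsto-\tr\big((Y-P)(Y+sI)^{-1}\big)=\tr\big((P+sI)(Y+sI)^{-1}\big)-n
\]
is convex, because matrix inversion is convex with respect to $\preceq$ on
the positive definite cone. The remaining terms in \eqref{e:loewner}
contribute affine functions and the convex function $\beta\tr((Y-P)Y)$.
Integration yields \eqref{e:mat}.

``$\Rightarrow$'': Replace $P$ by $tP$ in \eqref{e:mat}, divide by $t$, and
let $t\to+\infty$. It follows that $Y\mapsto\tr(P\varphi(Y))$ is concave for
every $P\succ0$, so $Y\mapsto\varphi(Y)$ is concave with respect to
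$\preceq$. We finish with a classical argument. Suppose that
$mI\preceq Y\preceq Y'$ with $m>0$, and let $0<\lambda<1$. Then
$Y'=\lambda Y+(1-\lambda)W$, where $W:=Y+(Y'-Y)/(1-\lambda)\succeq mI$. Hence
$\varphi(Y')\succeq\lambda\varphi(Y)+(1-\lambda)\varphi(m)I$. Letting
$\lambda\uparrow1$ gives $\varphi(Y')\succeq\varphi(Y)$.
\end{proof}

In particular, Corollary~\ref{c:sum} applies to the subdifferentials of
$-\ln\det Y$ and of $\tr(Y\ln Y-Y)$. Under \eqref{e:cq}, they may be added to
each other, to maximal monotone linear relations, or to normal cone
operators, and the sum formula remains exact.

\end{document}
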